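# The Price of Non-Redundant Clause Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calculus NRCL of Alagi and Weidenbach decides the Bernays-Schönfinkel fragment and never learns a redundant clause. We show that this guarantee holds without exhaustive propagation, for non-ground trails over any signature, and we determine its cost in proof length. Suppose a clause set with $d$ constants has a resolution refutation of length $r$ with at most $w$ variables per clause, and that $g$ spare constants are available for ground instances. If $g\ge w$, a run with $r$ resolution steps refutes it and learns only non-redundant clauses. If $g<w$, then $r\binom wg(d+g)^{w-g}$ steps suffice, and the exponent $w-g$ is optimal. The lower bound holds for every calculus that derives clauses by resolution and reuses only non-redundant ones, however it changes its ordering. In particular, over the constants of the input, no strategy that keeps the guarantee lets NRCL or SCL simulate resolution polynomially.

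## 1 Introduction

Clause sets whose only function symbols are constants form the Bernays-Schönfinkel fragment (BS). Its satisfiability problem is NEXPTIME-complete [15], and problems from verification, planning and ontological reasoning are often encoded in it.

Several calculi decide BS by building a candidate model and analysing conflicts [1, 4, 18]. Among them, NRCL [1] comes with a guarantee. In its *regular* runs, no learned clause is redundant in the sense of superposition [3], with respect to an ordering read off the current trail. The SCL calculi [7, 10, 13, 14] have since carried this guarantee beyond BS, using ground trails.

Such a guarantee forbids certain lemmas, and a forbidden lemma may be the one that a short proof needs. In this paper we determine how much is lost.

We first weaken the hypotheses of the theorem in [1]. Our *lazy* runs include the regular ones, keep non-ground trails, admit function symbols, and need not propagate exhaustively. They learn only non-redundant clauses, and they can be exponentially shorter than every regular run.

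Our main result compares lazy runs with unrestricted resolution. The outcome depends on the number $g$ of *spare constants*, which do not occur in the input but may occur in ground instances. Let $p(d,w,g)$ be the worst-case factor by which the number of resolution steps grows, for BS sets with $d\ge2$ constants and refutations with at most $w$ variables per clause. We prove:

- If $g\ge w$, then $p=1$. This also holds with function symbols.
- For fixed $w>g$, we have $\Omega(d^{w-g}/\log^2 d)\le p\le O(d^{w-g})$.
- For $g=0$ and all $d$ and $w$, we have $d^w/\mathrm{poly}(w,\log d)\le p\le d^w$.

So over the constants of the input, non-redundancy can cost essentially as much as grounding the whole proof. The lower bound is our principal contribution. It uses nothing about trails or strategies, and it therefore applies to SCL and to ordered resolution with complete redundancy elimination as well.

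Section 2 fixes notation, Section 3 gives the rules, and Section 4 proves them sound. Section 5 introduces lazy runs. Sections 6 and 7 establish non-redundancy and termination. The upper bound is in Section 8 and the lower bound in Section 9. Section 10 discusses earlier work, and Section 11 concludes.

## 2 Preliminaries

### 2.1 Basic Definitions

A clause is a finite multiset of literals, and $\bot$ is the empty clause. We write $\neg L$ for the complement of a literal $L$. We write $C\sqsubseteq E$ if every literal of $C$ occurs in $E$, ignoring multiplicities.

The input is a clause set $N$ over a finite signature $\Sigma$ with at least one constant. It is finite and has no equality, except in Corollary 8.5. If $N$ is in BS, then $D$ is the set of constants of $\Sigma$ and $d=|D|$.

We fix a set $G$ of $g$ *spare constants* outside $\Sigma$, where $0\le g\le\infty$. Ground terms are built from $\Sigma\cup G$. A *ground substitution* maps every variable to a ground term, and $\operatorname{gnd}(N)$ is the set of ground instances of $N$. Input clauses and derived clauses never contain spare constants. Only their instances do.

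### 2.2 Model Representation

A *constraint* is a non-empty set $S$ of ground substitutions. The constrained clause $(C;S)$ stands for the ground clauses $C\tau$ with $\tau\in S$. Our results do not depend on how constraints are written down. In [1] they are solution sets of dismatching constraints, and singletons give the ground trails of SCL.

A *trail* $\Gamma$ is a sequence of *entries* $(L;S)$. Such an entry *defines* the atoms of the literals $L\tau$ with $\tau\in S$, makes these literals true, and *falsifies* their complements. Different entries define disjoint sets of atoms. A ground clause is *false* under $\Gamma$ if all its literals are falsified.

Each entry is either a *decision* or is annotated with a *reason* clause. The *level* of an entry, and of the literals it defines, is the number of decisions up to and including it. The level of the last entry is the *top level*. A ground clause is *assertive* if it is false and has exactly one top-level literal, counted with multiplicity.

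### 2.3 Induced Ordering

A strict ordering on ground clauses is *admissible* if every clause is greater than its proper submultisets. An admissible ordering $<$ is *induced by* $\Gamma$ if the following hold.

- **(O1)** If a prefix of $\Gamma$ defines all atoms of $C$, and $E<C$, then it defines all atoms of $E$.
- **(O2)** Let $C$ and $E$ be false under $\Gamma$. If the last entry that falsifies different numbers of literals in $C$ and $E$ falsifies more in $E$, then $C<E$.

The ordering $<_\Gamma$ of [1] has these properties. It first compares the multisets of entries that define the literals, with undefined literals largest. For ground trails, the trail ordering of SCL has them too.

**Definition 2.1 (Redundancy).** A ground clause $C$ is *redundant* with respect to $N$ and $<$ if $C\in\operatorname{gnd}(N)$, or if $C$ follows from the clauses of $\operatorname{gnd}(N)$ that are smaller than $C$. A clause is redundant if all its ground instances are.

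Adding spare constants adds instances. The guarantee of non-redundancy is therefore strongest for $g=0$.

### 2.4 Resolution

A *derivation* from $N$ is a finite directed acyclic graph of clauses over $\Sigma$. Its leaves are clauses of $N$. Every other node is the conclusion of one of two inferences.

- *Resolution* takes premises $C'\lor L'$ and $C''\lor L''$, and substitutions $\eta',\eta''$ such that $L'\eta'=\neg L''\eta''$. Its conclusion is $C'\eta'\lor C''\eta''$. We call $L'$ and $L''$ the *resolved literals*, and the atom of $L'\eta'$ the *pivot*.
- *Factoring* takes a premise $C$ and a substitution $\eta$. Its conclusion is any clause with the same set of literals as $C\eta$.

The substitutions are over $\Sigma$ and need not be most general. The *length* of a derivation is its number of resolution inferences. A *lemma* is a conclusion that is used as a premise more than once. A *refutation* is a derivation with root $\bot$.

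## 3 Calculus

We use the rules of NRCL with some side conditions relaxed, so that every step of [1] remains a step here. A state is a tuple $(\Gamma;N;U;s)$, where $U$ is the set of learned clauses. The component $s$ is $\top$ during conflict search, a constrained clause during conflict resolution, and *sat* or *unsat* at the end. The ground clauses represented by a constrained clause $s$ form the *conflict set*. A *run* starts in $(\epsilon;N;\emptyset;\top)$.

### 3.1 Rules for Conflict Search

**Propagate**
$$(\Gamma;N;U;\top)\Rightarrow(\Gamma,(L;S)^{C\lor L};N;U;\top)$$
if $C\tau$ is false and $L\tau$ is undefined under $\Gamma$ for all $\tau\in S$. The reason $C\lor L$ is a clause of $N\cup U$, or arises from one by merging several literals into $L$ with a most general unifier.

**Decide**
$$(\Gamma;N;U;\top)\Rightarrow(\Gamma,(L;S);N;U;\top)$$
if $L\tau$ is undefined under $\Gamma$ for all $\tau\in S$.

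**Conflict**
$$(\Gamma;N;U;\top)\Rightarrow(\Gamma;N;U;(C;S))$$
if $\bot\ne C\in N\cup U$ and $C\tau$ is false under $\Gamma$ for all $\tau\in S$.

**Success** replaces $\top$ by *sat* if the atoms true under $\Gamma$ form a Herbrand model of $N$.

**Failure** replaces $\top$ by *unsat* if $\bot\in N\cup U$.

### 3.2 Rules for Conflict Resolution

**Skip**
$$(\Gamma,\ell;N;U;(C;S))\Rightarrow(\Gamma;N;U;(C;S))$$
if the entry $\ell$ falsifies no literal in the conflict set.

**Resolve**
$$(\Gamma;N;U;(C\lor K;S))\Rightarrow(\Gamma;N;U;((C\lor C')\eta;S''))$$
if the last entry of $\Gamma$ is $(L;S')^{C'\lor L}$, renamed apart from $C\lor K$, and $\eta=\operatorname{mgu}(L,\neg K)$. For each $\rho\in S''$, the substitution $\eta\rho$ must agree with a member of $S$ on $C\lor K$, and with a member of $S'$ on $C'\lor L$.

**Factorize**
$$(\Gamma;N;U;(C\lor K\lor K';S))\Rightarrow(\Gamma;N;U;((C\lor K)\eta;S''))$$
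if $\eta=\operatorname{mgu}(K,K')$. For each $\rho\in S''$, the substitution $\eta\rho$ must agree with a member of $S$ on $C\lor K\lor K'$.

**Backjump**
$$(\Gamma_1,\Gamma_2;N;U;(C;S))\Rightarrow(\Gamma_1;N;U\cup\{C\};\top)$$
if $C=\bot$ or no ground instance of $C$ is false under $\Gamma_1$.

As in [1], the prefix $\Gamma_1$ may be empty.

## 4 Soundness

**Lemma 4.1.** In every run the following hold.

1. For each entry $(L;S)^{C\lor L}$ and each $\tau\in S$, the clause $C\tau$ is false under the preceding entries.
2. Every clause of the conflict set is false under the current trail.
3. If the run applies *Resolve* $s$ times and ends with *Failure*, then $N$ has a refutation of length at most $s$ whose lemmas are all learned clauses.

**Proof:** Claim 1 holds when an entry is added, and entries are only removed from the end. *Conflict* establishes claim 2, and *Skip* and *Factorize* preserve it. *Resolve* preserves it by claim 1.

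For claim 3, record each *Resolve* and *Factorize* step as an inference. If a reason is a factor of a stored clause, repeat that factoring for each use of the reason. An intermediate conflict clause is used only by the next inference. Hence only learned clauses can be lemmas. **Qed.**

Thus *Failure* implies that $N$ is unsatisfiable, and *Success* provides a model by definition.

## 5 Lazy Runs

A trail is *conflict-free* if no clause of $\operatorname{gnd}(N\cup U)$ is false under it.

**Definition 5.1.** A run is *lazy* if it satisfies three conditions.

- **(L1)** *Propagate* and *Decide* are applied only to conflict-free trails, and *Conflict* only if $\bot\notin N\cup U$.
- **(L2)** If a decision makes a clause of $\operatorname{gnd}(N\cup U)$ false, then the literals it falsifies in that clause are two or more copies of a single literal.
- **(L3)** Let $\Gamma$ be the trail to which *Conflict* was last applied, and let $\ell$ be its last entry. *Backjump* is applied only if the conflict set contains a clause $W$, the *witness*, such that
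  - (a) $\ell$ falsifies no literal of $W$, or
  - (b) $W$ is assertive under $\Gamma$, and no clause of $\operatorname{gnd}(N\cup U)$ is.

**Lemma 5.2.** If a lazy run applies *Conflict* to a trail $\Gamma$, then $\Gamma=\Gamma_0,\ell$ with $\Gamma_0$ conflict-free.

**Proof:** We use induction on the run. Since $\bot\notin N\cup U$, the empty trail is conflict-free.

A *Backjump* that learns $C\ne\bot$ returns to a proper prefix of the previous conflict trail, because $C$ has a false instance under that trail. This prefix falsifies no instance of an older clause, by induction, and no instance of $C$, by the rule.

Hence the step before *Conflict* is *Propagate* or *Decide*, and (L1) gives the claim. **Qed.**

**Proposition 5.3.** Every regular run in the sense of [1, Definition 5.2] that starts in the initial state is lazy.

**Proof:** Regular runs give *Failure* and *Conflict* priority over *Propagate* and *Decide*, which is (L1).

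In a regular run, propagation is exhausted before every decision on the trail. So at a positive level no clause of $\operatorname{gnd}(N\cup U)$ is assertive. Moreover, decisions are not *blocked*: a decision never falsifies two different literals of an instance that it makes false. These two facts give (L2).

The rule *Backjump* of [1] has three cases. In the first, $\bot$ is learned, and (a) holds. In the second, the level is positive and the conflict set contains an assertive clause, so (b) holds. In the third, the trail ends in a decision, the conflict set contains no assertive clause, and no literals falsified by that decision can be factorized. By (L2), this is impossible if the decision is $\ell$. So $\ell$ has been skipped, and (a) holds. **Qed.**

## 6 Redundancy

By Proposition 5.3, the following theorem generalises [1, Theorem 6.2].

**Theorem 6.1 (Non-Redundant Learning).** Suppose a lazy run, over any signature, applies *Conflict* in the state $(\Gamma;N;U;\top)$ and then learns $C$. Then $C$ is not redundant with respect to $N\cup U$ and any ordering $<$ induced by $\Gamma$.

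**Proof:** Let $\ell$ be the last entry of $\Gamma$, and let $W$ be the witness. It is an instance of $C$ and is false under $\Gamma$. We claim that $W<E$ for every $E\in\operatorname{gnd}(N\cup U)$ that is false under $\Gamma$.

By Lemma 5.2, $\ell$ falsifies a literal of $E$. If it falsifies none of $W$, then (O2) gives the claim. Otherwise (b) holds. Then $W$ has a single top-level literal, which is falsified by $\ell$, while $E$ has at least two. Either $\ell$ falsifies two literals of $E$, or it falsifies one and an earlier top-level entry falsifies another. In both cases (O2) gives $W<E$.

It follows that $W\notin\operatorname{gnd}(N\cup U)$. Every instance smaller than $W$ has all its atoms defined, by (O1), and is not false, by the claim. So it contains a true literal. Any interpretation that extends $\Gamma$ satisfies all these instances and falsifies $W$. **Qed.**

## 7 Termination and Completeness

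A run is *bounded by* a set $B$ of ground atoms if its trails define only atoms of $B$. A lazy run bounded by $B$ is *maximal* if it has no proper extension with these two properties.

**Theorem 7.1 (Termination).** Let $|B|=m$ be finite. Every lazy run bounded by $B$ is finite and learns at most $(2m+3)3^{m-1}$ clauses. A maximal one ends with *Failure*, with *Success*, or in a conflict-free trail that defines all of $B$.

**Proof:** We first count learned clauses. To a *Backjump* of type (a), assign the set $M$ of literals true under the trail $\Gamma_0$ of Lemma 5.2. No instance is false under $M$ before this step, and the witness is false under $M$ afterwards. So no $M$ is assigned twice, and there are at most $3^m$ such steps.

To a *Backjump* of type (b), assign the pair $(M,K)$. Here $K$ is the top-level literal of the witness, and $M$ is the set of literals true at lower levels. Before this step, no instance consists of one copy of $K$ and literals false under $M$, since it would be assertive. Afterwards the witness is such an instance. There are at most $2m3^{m-1}$ pairs, which gives the bound.

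Each phase of conflict search adds at most $m$ entries. In a conflict state $(C;S)$, let $a$ count the literal occurrences $K$ of $C$ such that the last entry falsifies $K\tau$ for some $\tau\in S$. *Skip* shortens the trail. *Resolve* decreases $a$, by Lemma 4.1(1). *Factorize* shortens $C$ without increasing $a$. Thus $(|\Gamma|,a,|C|)$ decreases lexicographically, and the run is finite.

It remains to show that a maximal run does not stop early. During conflict search, a false instance enables *Failure* or *Conflict*. Suppose there is none and $A\in B$ is undefined. If deciding $A$ makes no instance false, *Decide* is allowed. Otherwise some instance consists of false literals and copies of $\neg A$, and $\neg A$ can be propagated.

During conflict resolution, *Backjump* to the empty trail is allowed if (a) holds. If (a) fails, then $\ell$ is still the last entry and falsifies a literal in each clause of the conflict set. If $\ell$ has a reason, *Resolve* applies. If $\ell$ is a decision, only *Factorize* has been used so far. By (L2), the literals that $\ell$ falsifies in a clause of the conflict set are copies of one literal. If there is one copy, (b) holds. If there are several, *Factorize* applies. **Qed.**

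**Corollary 7.2 (Decision Procedure).** For BS and finite $G$, every maximal lazy run ends with *Success* or *Failure*. For any unsatisfiable $N$, there is a finite $B$ such that every maximal lazy run bounded by $B$ ends with *Failure*.

**Proof:** A conflict-free trail that defines all of $B$ satisfies every instance whose atoms lie in $B$. For the first claim, let $B$ contain all ground atoms. For the second, choose $B$ by Herbrand's theorem. **Qed.**

## 8 Simulating Resolution

Call a ground clause $C$ *covered* if it is a tautology, or if $E\sqsubseteq C$ for some $E\in\operatorname{gnd}(N\cup U)$. A covered clause stays covered when literals are added to it, and when $U$ grows.

**Lemma 8.1.** Let $C$ be a ground clause that is not covered, and let $A$ be a ground atom such that $C\lor A$ and $C\lor\neg A$ are covered. From $(\epsilon;N;U;\top)$, a lazy run can learn one clause, using *Resolve* once, and return to the empty trail with $C$ covered.

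If $C$ and all clauses of $N\cup U$ have at most $\lambda$ literals, this takes at most $3\lambda+4$ steps, and the learned clause has at most $\lambda$ literals.

**Proof:** The atom $A$ does not occur in $C$. Otherwise one of the two covered clauses would have the same literals as $C$. So neither of them is a tautology, and there are instances $E_1\sqsubseteq C\lor A$ and $E_2\sqsubseteq C\lor\neg A$. Since $C$ is not covered, $E_1$ contains $A$ and $E_2$ contains $\neg A$. Let $C_0\sqsubseteq C$ be the set of their remaining literals.

Decide the complements of the literals of $C_0$, one at a time. They are consistent, because $C$ is no tautology. The trail stays conflict-free, because $C$ is not covered.

Now propagate $A$ from $E_1$ and apply *Conflict* to $E_2$, using singleton constraints. Merge the copies of $\neg A$, apply *Resolve*, and merge all remaining duplicates. The conflict set is now $\{C_0\}$. Condition (a) holds, so we may backjump to the empty trail.

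There are at most $\lambda$ decisions, at most $2\lambda$ applications of *Factorize*, and four other steps. The learned clause has $|C_0|$ literals. **Qed.**

**Theorem 8.2 (Upper Bound).** Let $N$ have a refutation of length $r$ with at most $w$ variables per clause. Put
$$f=\begin{cases}1&\text{if } g\ge w,\\[2pt] \binom wg(d+g)^{w-g}&\text{if } g<w\text{ and } N\text{ is in BS}.\end{cases}$$
Then some lazy run with ground trails ends with *Failure*, applies *Resolve* at most $fr$ times, and learns at most $fr$ clauses.

If the clauses of $N$ and of the refutation have at most $\lambda$ literals, the run has at most $(3\lambda+4)fr+1$ steps.

**Proof:** We process the refutation from the leaves to the root, and we ensure that all ground instances of processed clauses are covered. We stop as soon as $\bot\in N\cup U$. This happens at the latest when the root is covered. Leaves and factoring inferences need no work.

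Let $C$ be the conclusion of a resolution inference with pivot $A$. For every ground $\theta$, the clauses $C\theta\lor A\theta$ and $C\theta\lor\neg A\theta$ contain instances of the premises, so they are covered. Hence either $C\theta$ is covered already, or one use of Lemma 8.1 covers it.

Only a few $\theta$ need this treatment. Let $\varphi$ replace spare constants by ground terms. If $C\theta$ is covered, then so is $C\theta\varphi$, because $\varphi$ preserves tautologies and $N\cup U$ contains no spare constant. So it suffices to find at most $f$ substitutions $\theta$ such that every instance $C\tau$ has the form $C\theta\varphi$.

Let $C$ have $n\le w$ variables. If $n\le g$, take one $\theta$ that maps them to distinct spare constants.

If $n>g$, order the variables and the spare constants. Take all $\theta$ that map some $g$ of the variables to $G$ in order, and the others arbitrarily into $D\cup G$. There are at most $\binom ng(d+g)^{n-g}\le f$ of them.

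Given $\tau$, choose a set $V$ of $g$ variables of $C$ on which $\tau$ takes every spare constant that it takes on the variables of $C$. Let $\theta$ map $V$ to $G$ in order, and let $\varphi$ send $x\theta$ to $x\tau$ for $x\in V$. For $x\notin V$, put $x\theta=x\tau$ if $x\tau\in D$. Otherwise put $x\theta=x'\theta$ for some $x'\in V$ with $x'\tau=x\tau$. Then $C\theta\varphi=C\tau$. **Qed.**

By Lemma 4.1(3), for $g=\infty$ the least number of *Resolve* steps in a refuting lazy run equals the length of a shortest refutation.

**Example 8.3.** The binary counter (see [16, 20]) consists of $P(0^n)$, $\neg P(1^n)$, and the clauses
$$\neg P(x_1,\dots,x_{i-1},0,1^{n-i})\lor P(x_1,\dots,x_{i-1},1,0^{n-i})\qquad(1\le i\le n).$$
Let $H_i$ be $\neg P(x_1,\dots,x_i,0^{n-i})\lor P(x_1,\dots,x_i,1^{n-i})$. Then $H_{n-1}$ is an input clause, and $H_{i-1}$ follows from $H_i$ and the $i$th clause by two inferences. This gives a refutation of length $2n$. With $n-1$ spare constants, Theorem 8.2 yields a lazy run of $O(n)$ steps.

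A regular run over the same domain must propagate first. It makes an initial segment of the counter values true and a final segment false, one atom per step. No conflict arises before the segments meet, so it takes at least $2^n$ steps.

**Remark 8.4.** The base 3 in Theorem 7.1 is optimal. Let $N$ consist of the $2^m$ clauses that contain each of $m$ propositional atoms once. Apply Lemma 8.1 to all shorter clauses without repeated atoms, in order of decreasing length, taking $E_1=C\lor A$ and $E_2=C\lor\neg A$. This lazy run learns $3^m-2^m$ clauses.

The simulation also handles equality. Let $\mathrm{Eq}$ be the set of all clauses over $\Sigma$ that are valid in logic with equality.

**Corollary 8.5.** Let $g=\infty$. Suppose $N$ has a refutation by factoring and $r$ inferences of resolution, paramodulation and reflexivity resolution. Then a lazy run refutes $N\cup\mathrm{Eq}$ and learns at most $2r$ clauses. None of them is redundant, even if Definition 2.1 is read with equational entailment.

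**Proof:** A paramodulation amounts to two resolution inferences with a valid clause $s\not\approx t\lor\neg L[s]\lor L[t]$. A reflexivity resolution is one inference with $x\approx x$. The count of learned clauses in Theorem 8.2 does not require a finite input, so it applies to $N\cup\mathrm{Eq}$.

Every witness in that run is false under a finite, ground, conflict-free trail $\Gamma_0$. Every valid ground clause is an instance of $\mathrm{Eq}$, as one sees by replacing spare constants with variables. So the literals of $\Gamma_0$ have a model with equality. This model falsifies the witness, and by (O1) it satisfies all smaller instances. **Qed.**

## 9 The Lower Bound

We now show that the factor $d^{w-g}$ cannot be avoided. Our clause set needs a fact $R(\vec c)$ for every tuple $\vec c$ of constants. Resolution proves these facts with variables in place of constants, by working through pebbling formulas.

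We add unit clauses that make the lemmas of this proof redundant. Without those lemmas the pebbling formulas are hard, so a short refutation must use the units instead. But the units instantiate variables, and they leave at most $g$ of them. Each use then accounts for only $d^g$ tuples.

### 9.1 Pyramids

The *pyramid* of height $h\ge2$ has as vertices the integer intervals $[i,j]$ with $1\le i\le j\le h$. The *sources* are the intervals $[i,i]$, and the *top* is $[1,h]$. For $i<j$, the *predecessors* of $[i,j]$ are $[i,j-1]$ and $[i+1,j]$. A set of vertices is *open* if some path from a source to the top avoids it.

The first lemma is Cook's pebbling argument [12].

**Lemma 9.1.** Let $P$ be open with $|P|\le h-2$. If $u$ is a source, or if both predecessors of $u$ lie in $P$, then $P\cup\{u\}$ is open.

**Proof:** Take a path $\pi$ from a source to the top that avoids $P$. It also avoids $u$, unless $u$ is the source at which it starts. Assume this is the case.

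We attach a side path to each of the $h-1$ edges of $\pi$. For an edge from $[i,j-1]$ to $[i,j]$, take $[j,j],[j-1,j],\dots,[i+1,j]$. For an edge from $[i+1,j]$ to $[i,j]$, take $[i,i],[i,i+1],\dots,[i,j-1]$.

Each interval on a side path lies properly inside $[i,j]$ and contains the endpoint that the edge has just added. So the side paths are disjoint from each other and from $\pi$. One of them avoids $P$. Following it, and then $\pi$ from $[i,j]$ on, avoids $P\cup\{u\}$. **Qed.**

Give each vertex $u$ a set $X_u$ of propositional atoms. The top gets a single atom $q_{\rm top}$, and every other vertex gets two. The *vertex clauses* are

- $\bigvee X_u$ for each source $u$, and
- $\neg q'\lor\neg q''\lor\bigvee X_u$ for each $u$ with predecessors $u',u''$, and all $q'\in X_{u'}$ and $q''\in X_{u''}$.

Let $F_h$ consist of the vertex clauses and $\neg q_{\rm top}$.

In the next lemma clauses are sets. A clause $C$ may be derived by *weakening*, from a premise contained in $C$. It may also be derived by a *cut* on $q$, from a *positive premise* contained in $C\cup\{q\}$ and a *negative premise* contained in $C\cup\{\neg q\}$.

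**Lemma 9.2.** Consider a refutation of $F_h$ by weakenings and cuts, in which every derived clause that is used more than once has only negative literals. Then it has at least $2^{h-1}$ cuts.

**Proof:** Suppose it has fewer. Call the root, and each derived clause that is used more than once, a *milestone*. Splitting the graph at the milestones gives one tree per milestone. The leaves of these trees are copies of clauses of $F_h$ or of earlier milestones.

Let $v$ be a node in the tree of a milestone $C$, and follow the path from $C$ to $v$. Let $P(v)$ consist of the atoms of $C$ and the cut atoms at which the path enters a negative premise. Let $Z(v)$ consist of the cut atoms at which it enters a positive premise. By induction along the path, the negative literals at $v$ have their atoms in $P(v)$, and the positive literals lie in $Z(v)$.

Form a set $X$ by choosing one atom from each $X_u$, uniformly and independently. Consider the sets $P(v)$ where $v$ is the negative premise of a cut. There are fewer than $2^{h-1}$ of them. Each one that has at least $h-1$ atoms other than $q_{\rm top}$ is contained in $X$ with probability at most $2^{-(h-1)}$. Fix an $X$ that contains none of these large sets.

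Call a set of atoms *good* if it is contained in $X$, has at most $h-2$ elements, and its vertices form an open set. Subsets of good sets are good, and a good set omits $q_{\rm top}$.

Take the earliest milestone whose set of atoms is good. One exists, since the root is empty. List its tree in preorder, with positive premises before negative ones. Let $v$ be the last node for which $P(v)$ is good.

The node $v$ is a leaf, since the premise of a weakening and the positive premise of a cut inherit $P(v)$. It is not an earlier milestone, whose atoms would lie in $P(v)$ and so form a good set. It is not $\neg q_{\rm top}$ either. Hence it is a vertex clause of some $u$.

The predecessors of $u$, if any, have atoms in $P(v)$, and the atom $q\in X\cap X_u$ lies in $Z(v)$. So the path to $v$ enters the positive premise of a cut on $q$. The negative premise $v'$ of this cut comes after $v$ in the list, and $P(v')\subseteq P(v)\cup\{q\}\subseteq X$.

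By Lemma 9.1, the vertices of $P(v')$ form an open set. In particular $q_{\rm top}\notin P(v')$, so $|P(v')|\le h-2$ by the choice of $X$. Thus $P(v')$ is good, which contradicts the choice of $v$. **Qed.**

### 9.2 The Clause Set

Fix $d\ge2$ and $w>g\ge0$. Put
$$D=\{1,\dots,d\},\qquad \vec y=(y_1,\dots,y_w),\qquad b=\binom w{g+1},\qquad h=\lceil(w-g+1)\log_2d\rceil+1 .$$

A *gadget* is a pair $\kappa=(e,J)$, where $e\in D$ and $J\subseteq\{1,\dots,w\}$ has $g+1$ elements. For each gadget $\kappa$ and each atom $q$ of $F_h$ we take a $w$-ary predicate $Q_{\kappa,q}$. Literals with these predicates are *$\kappa$-literals*. For $0\le j\le w+1$ we take a $j$-ary predicate $R_j$.

The BS set $N_{d,w,g}$ has four kinds of clauses.

1. *Pyramid clauses.* For each gadget $\kappa$, the vertex clauses of $F_h$ with each $q$ replaced by $Q_{\kappa,q}(\vec y)$.
2. *Collecting clauses.* For each $e\in D$, the clause
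$$R_{w+1}(\vec y,e)\lor\bigvee_J\neg Q_{(e,J),q_{\rm top}}(\vec y).$$
3. *Sweeping clauses.* The unit $\neg R_0$ and, for $0\le j\le w$, the clause
$$R_j(y_1,\dots,y_j)\lor\bigvee_{c\in D}\neg R_{j+1}(y_1,\dots,y_j,c).$$
4. *Shortcuts.* For each $\kappa=(e,J)$ and each $q$, all units obtained from $Q_{\kappa,q}(\vec y)$ by replacing one variable $y_i$ with $i\in J$, either by a constant of $D$ or by another variable $y_{i'}$ with $i'\in J$.

For $g=0$, the size of this set is polynomial in $d$ and $w$.

**Lemma 9.3.** $N_{d,w,g}$ has a refutation of length at most $d(3bh^2+w+1)$ with at most $w$ variables per clause.

**Proof:** For each of the $db$ gadgets, derive $\bigvee_{q\in X_u}Q_{\kappa,q}(\vec y)$ for all vertices $u$, from the sources upwards. With factoring, each of the $h(h-1)/2$ non-source vertices takes six resolution inferences. Four eliminate the atoms of the first predecessor, and two eliminate those of the second.

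Next, $b$ inferences for each $e$ give the unit $R_{w+1}(\vec y,e)$. Then $d$ inferences for each $j=w,\dots,0$ give the unit $R_j(y_1,\dots,y_j)$. One more gives $\bot$. The total is $db(3h^2-3h+1)+d(w+1)+1$, which is within the bound. **Qed.**

**Lemma 9.4.** With at most $g$ spare constants, every clause that contains a positive $\kappa$-literal is redundant with respect to $N_{d,w,g}$ and every admissible ordering.

**Proof:** Let $\kappa=(e,J)$. Among the $g+1$ arguments of a ground $\kappa$-atom at the positions in $J$, one lies in $D$ or two are equal. So the atom is an instance of a shortcut. A ground clause that contains it positively either equals this instance, or is greater than it and follows from it. **Qed.**

### 9.3 Counting Pivots

A tuple $\vec t$ of $w$ terms is *free on $J$* if its entries at the positions in $J$ are pairwise distinct variables. If $\vec t\eta$ is free on $J$, then so is $\vec t$. A tuple that is free on no $J$ has at most $g$ distinct variables.

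**Lemma 9.5.** Let $\Pi$ be a refutation of $N_{d,w,g}$ of length less than $2^{h-1}$, in which no lemma has a positive $Q$-literal. Let $\kappa=(e,J)$. If an inference of $\Pi$ has a pivot $Q_{\kappa,q}(\vec t^{\,*})$ with $\vec t^{\,*}$ free on $J$, then its conclusion contains a $\kappa$-literal with arguments $\vec t^{\,*}$.

**Proof:** For a node $v$ and a tuple $\vec t$, let $v[\vec t]$ be the following propositional clause. It contains $q$ if $Q_{\kappa,q}(\vec t)$ occurs at $v$, and $\neg q$ if $\neg Q_{\kappa,q}(\vec t)$ does. Suppose the claim fails at the node $v^*$, so that $v^*[\vec t^{\,*}]$ is empty.

We build a refutation of $F_h$. Its nodes are $(v^*,\vec t^{\,*})$ and the pairs $(v,\vec t)$ for which $\vec t$ is free on $J$ and $v[\vec t]$ is non-empty. The pair $(v,\vec t)$ is labelled $v[\vec t]$. There are three cases.

- *The node $v$ is a leaf.* It is not a shortcut, since $\vec t$ is free on $J$. So it is a pyramid clause or a collecting clause, and $v[\vec t]\in F_h$.

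- *The node $v$ is a resolution inference whose pivot is a $\kappa$-atom with arguments $\vec t$.* Let $\vec t'$ and $\vec t''$ be the arguments of the resolved literals in the premises $v'$ and $v''$. Since $\vec t'\eta'=\vec t''\eta''=\vec t$, both tuples are free on $J$. Every other $\kappa$-literal of $v'$ with arguments $\vec t'$ reappears at $v$ with arguments $\vec t$, and likewise for $v''$. So $v[\vec t]$ follows from $v'[\vec t']$ and $v''[\vec t'']$ by a cut.

- *The node $v$ is any other inference.* Pick a $\kappa$-literal at $v$ with arguments $\vec t$. It comes from a literal with arguments $\vec t'$ in a premise $v'$, where $\vec t'\eta'=\vec t$ for the substitution $\eta'$ applied to $v'$. So $\vec t'$ is free on $J$. No $\kappa$-literal of $v'$ with arguments $\vec t'$ is resolved here, since we are not in the second case. Hence $v[\vec t]$ follows from $v'[\vec t']$ by weakening.

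Keep only the pairs on which $(v^*,\vec t^{\,*})$ depends. Each resolution inference of $\Pi$ has one pivot, so it gives at most one cut.

A use of $v'$ as a premise of $v$, with substitution $\eta'$, gives at most one use of $(v',\vec t')$, namely by $(v,\vec t'\eta')$. So if a derived pair $(v',\vec t')$ is used more than once, then $v'$ is a lemma, and $v'[\vec t']$ has only negative literals. This contradicts Lemma 9.2. **Qed.**

**Theorem 9.6 (Lower Bound).** Let there be at most $g$ spare constants. Let $\Pi$ be a refutation of $N_{d,w,g}$ in which each lemma is non-redundant with respect to $N_{d,w,g}$ and some admissible ordering, which may depend on the lemma. Then $\Pi$ has length at least $d^{w-g+1}$.

**Proof:** Suppose the length is less than $d^{w-g+1}$, which is at most $2^{h-1}$. By Lemma 9.4, no lemma has a positive $Q$-literal, so Lemma 9.5 applies.

Say that a resolution inference *serves* $(\vec c,e)\in D^w\times D$ if its pivot is $Q_{(e,J),q}(\vec t)$ for some $J$ and $q$, where $\vec t$ has at most $g$ distinct variables and $\vec c$ is an instance of $\vec t$. One inference serves at most $d^g$ pairs. We show that all $d^{w+1}$ pairs are served, which is a contradiction.

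Fix $(\vec c,e)$. Let $I$ be the Herbrand interpretation over $D$ in which the only false atoms are the $R_j(\vec a)$ with $\vec a$ a prefix of $(\vec c,e)$, for $0\le j\le w+1$. Pyramid clauses and shortcuts hold in $I$, since they have positive $Q$-literals. Sweeping clauses hold, since $R_0$ is false and every proper prefix extends to a longer one. So the only false instance of the input is the collecting clause for $e$, with $\vec y$ mapped to $\vec c$.

If the conclusion of an inference is false in $I$ under a ground substitution $\theta$, then some premise is false under $\eta\theta$, where $\eta$ is the substitution applied to that premise. Walking from the root in this way, we reach the collecting clause for $e$.

Write this path as $v_0,\dots,v_n$, from the leaf to the root. Let $\eta_i$ be the substitution that the inference $v_i$ applies to $v_{i-1}$. The walk gives ground substitutions $\theta_i$ with $\theta_{i-1}=\eta_i\theta_i$ and $\vec y\theta_0=\vec c$. Put $\vec t_0=\vec y$ and $\vec t_i=\vec t_{i-1}\eta_i$. Then $\vec t_i\theta_i=\vec c$ for all $i$.

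Let $k$ be least such that, for every $J$, the node $v_k$ has no $(e,J)$-literal with arguments $\vec t_k$. Such a $k$ exists because $v_n=\bot$, and $k\ge1$. The node $v_{k-1}$ has an $(e,J)$-literal with arguments $\vec t_{k-1}$ for some $J$, and this literal must be resolved at $v_k$. So $v_k$ is a resolution inference whose pivot belongs to a gadget $(e,J)$ and has arguments $\vec t_k$.

Suppose that $\vec t_k$ is free on some set $J'$. Then so are $\vec t_0,\dots,\vec t_k$. We show by induction that each $v_i$ with $i\le k$ has an $(e,J')$-literal with arguments $\vec t_i$. The collecting clause $v_0$ has one. If the literal of $v_{i-1}$ is not resolved at $v_i$, it reappears there with arguments $\vec t_i$. If it is resolved, Lemma 9.5 supplies such a literal at $v_i$. For $i=k$ this contradicts the choice of $k$.

Hence $\vec t_k$ has at most $g$ distinct variables, and $v_k$ serves $(\vec c,e)$. **Qed.**

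We can now state the main result. Let $p(d,w,g)$ be the least number with the following property. If a BS set with $d$ constants has a refutation of length $r$ with at most $w$ variables per clause, then a lazy run with $g$ spare constants refutes it with at most $p(d,w,g)\cdot r$ applications of *Resolve*.

**Corollary 9.7 (The Price of Non-Redundancy).** Let $d\ge2$. If $g\ge w$, then $p(d,w,g)=1$. If $g<w$, then
$$\frac{d^{\,w-g}}{3\binom w{g+1}h^2+w+1}\;\le\;p(d,w,g)\;\le\;\binom wg(d+g)^{w-g},$$
where $h=\lceil(w-g+1)\log_2d\rceil+1$.

If $g(w)$ spare constants are allowed for refutations with $w$ variables, then lazy runs simulate resolution on BS polynomially if and only if $w-g(w)$ is bounded above.

**Proof:** The upper bounds are Theorem 8.2, and $p\ge1$ follows from Lemma 4.1(3).

By Lemma 4.1(3) and Theorem 6.1, a lazy run that refutes $N_{d,w,g}$ yields a refutation to which Theorem 9.6 applies. So it uses *Resolve* at least $d^{w-g+1}$ times. Dividing by the length in Lemma 9.3 gives the lower bound.

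If $w-g(w)\le\delta$ for all $w$, the factor in Theorem 8.2 is polynomial, since it is $1$ or at most $(w(d+w))^\delta$. Otherwise, for any $k\ge1$, fix $w$ with $w-g(w)\ge k$ and let $d$ grow. The set $N_{d,w,g(w)}$ and its short refutation have $O(d^2\log^2d)$ symbols, while every refuting lazy run has at least $d^{k+1}$ steps. **Qed.**

For example, $N_{2,w,0}$ has a refutation of length $O(w^3)$. Over its own two constants, every regular NRCL run that refutes it needs $2^{w+1}$ applications of *Resolve*. The same holds for regular runs of SCL(FOL) [10], with or without restarts, since they too derive their clauses by resolution and reuse only non-redundant ones.

## 10 Related Work

The rules of Section 3, the induced ordering and the model argument in Theorem 6.1 come from Alagi and Weidenbach [1]. They treat BS with exhaustive propagation, and they obtain termination from Higman's lemma, without an explicit bound.

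For ground trails, exhaustive propagation was removed by Bromberger, Fiori and Weidenbach [8] and by Bromberger, Schwarz and Weidenbach [10]. Bounded trails and factoring during propagation also come from the SCL calculi. Condition (a) corresponds to the reasonable strategy of Briefs and Weidenbach [7]. Sections 5 to 7 combine these ideas with non-ground trails. Non-redundant learning with built-in equality is due to Leidinger and Weidenbach [14], and valid clauses serve as theory lemmas in [7].

Reproducing a resolution inference by deciding the negation of its conclusion is a known idea, and we do not claim it. In propositional logic it appears in Beame, Kautz and Sabharwal [5]. Pipatsrisawat and Darwiche [17] and Atserias, Fichte and Thurley [2] obtained simulations that respect exhaustive propagation, and Vinyals et al. [19] showed that standard learning schemes incur some overhead.

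In first-order logic, Fiori and Weidenbach [13] simulate resolution inferences and NRCL in SCL. Bromberger, Jain and Weidenbach [9] simulate the non-redundant ground inferences of a particular superposition strategy. The recent calculus ICLF [7] simulates resolution as well. Theorem 8.2 adds a bound for arbitrary refutations and every number of spare constants, with all learned clauses non-redundant. Theorem 9.6 shows that any such simulation must pay for missing constants. We know of no earlier lower bound of this kind.

Navarro Pérez and Voronkov [16] separated first-order resolution on BS from resolution on ground instances. Our lower bound does not follow from theirs, since it permits arbitrary non-ground inferences and lemmas.

Pebbling formulas with two atoms per vertex were used by Ben-Sasson, Impagliazzo and Wigderson [6]. Lemma 9.2 is a variant of the lower bound for negative resolution by Buresh-Oppenheim and Pitassi [11]. The new ingredients are the shortcuts, which turn non-redundancy into a restriction to negative lemmas, and the counting argument of Section 9.3.

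## 11 Conclusion

Non-redundant clause learning with non-ground trails needs neither exhaustive propagation nor a function-free signature. With as many spare constants as a refutation has variables per clause, it costs no additional resolution steps. Each missing constant costs a factor of about $d$ in the worst case.

Three limitations remain. First, our bounds match up to logarithmic factors for $g=0$, and for fixed $w$ as $d$ grows. They are further apart when $d$ is small and both $g$ and $w-g$ are large. Second, the simulation concerns the existence of a short run, and it backjumps to the empty trail. We do not know whether such backjumps can be avoided, a question related to the open problem of restarts in propositional clause learning. Third, the lower bound covers clauses derived by resolution and factoring. Whether it extends to calculi with the generalisation rule of [16] is left open.
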